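\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Checkerboard discrepancy from three tangent circles]
{Checkerboard discrepancy from three tangent circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paint each unit square of the plane grid black or white. Kolountzakis and
Parissis proved that, for every $t\geq1$, the black and white lengths of some
circle of radius $t$ or $2t$ differ by at least $c\sqrt t$. Their argument
relies on the asymptotics of a Bessel function, with an explicit error term,
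and on an inspection of its zeros. We give a proof that uses only calculus
and Plancherel's theorem. It rests on one identity, obtained by inscribing two
circles of radius $t$ in a circle of radius $2t$ and projecting all three onto
the line of their centers. The method also yields a semicircle of radius
exactly $t$ with discrepancy at least $c\sqrt t$.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

This note is about lower bounds for the discrepancy of circles on a
checkerboard, a problem studied in \cite{IK} and \cite{KP}. A
\emph{checkerboard coloring} is a function $f:\R^2\to\{-1,+1\}$ that takes a
single value on each of the cells
\[
Q(p)=p+[0,1)^2,\qquad p\in\Z^2 .
\]
The \emph{discrepancy} of a curve $K$ is $|\int_K f|$, the integral being taken
with respect to arc length. Kolountzakis \cite{K} showed that every coloring
admits arbitrarily long segments whose discrepancy is at least a constant times
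the square root of their length. Iosevich and Kolountzakis \cite{IK} obtained
an analogous bound for circular arcs and asked about full circles. The answer
is the main theorem of Kolountzakis and Parissis \cite{KP}, and our purpose is
to give a simpler proof of it. Below, $C(x,t)$ is the circle with center $x$
and radius $t$, and $c,B>0$ are numerical constants.

\begin{theorem}\label{t.full}
For every checkerboard coloring $f$ and every $t\geq1$ there are $x\in\R^2$ and
$s\in\{t,2t\}$ with
\[
\biggl|\int_{C(x,s)}f\biggr|\geq c\sqrt s .
\]
Moreover, one can take $|x|\leq Bt^{3/2}$.
\end{theorem}

The bound on $|x|$ is a by-product; the argument of \cite{KP} gives
$|x|=O(t^2)$. The second theorem of \cite{KP} provides an arc of prescribed
radius. We obtain it in a slightly sharper form.

\begin{theorem}\label{t.arc}
For every checkerboard coloring $f$ and every $t\geq1$, some semicircle $K$ of
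radius $t$ satisfies $|\int_K f|\geq c\sqrt t$.
\end{theorem}

Both results have versions for the finite board $Q_N=[0,N)^2$, where $N$ is a
positive integer. These are also due to \cite{KP}, and we recover them as well.
By a coloring $f_N$ of $Q_N$ we mean a function that agrees with a checkerboard
coloring on $Q_N$ and vanishes elsewhere.

\begin{theorem}\label{t.fullN}
If $t\geq1$, $N\geq100t^2$ and $f_N$ is a coloring of $Q_N$, then there are
$x\in\R^2$ and $s\in\{t,2t\}$ with $C(x,2t)\subset Q_N$ and
$|\int_{C(x,s)}f_N|\geq c\sqrt s$.
\end{theorem}

\begin{theorem}\label{t.arcN}
If $t\geq1$ and $f_N$ is a coloring of $Q_N$, then for some $x\in\R^2$
\[
\biggl|\int_{C(x,t)}f_N\biggr|\geq c\,\frac{Nt}{(N+t)^2}\,\sqrt t .
\]
In particular the discrepancy is at least of order $\sqrt t$ when $N$ and $t$
are comparable.
\end{theorem}

Let us say what is borrowed and what is different. We keep the $L^2$ method of
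\cite{K,IK,KP}. It reduces Theorem~\ref{t.full} to showing that the Fourier
transforms of the two circles, which are multiples of the Bessel functions
$J_0(r)$ and $J_0(2r)$, are never small together. The idea of pairing a radius
with its double is Montgomery's \cite[Chapter~6]{M}, who used it for disks and
point distributions; see \cite{BGGM} for later developments. Following him,
Kolountzakis and Parissis distinguish three ranges of $r$. For $r\geq7$ they
use the asymptotic formula for $J_0$, quoting a numerical bound for its error.
For $1\leq r\leq7$ they inspect the zeros of $J_0$, and for $r\leq1$ they use
that there are none.

We replace all of this by the identity
\begin{equation}\label{e.bessel}
\cos r\,J_0(r)-\frac{J_0(2r)}{\sqrt2}
=\frac1\pi\int_0^1\frac{\cos(2ru)}{\sqrt u}\cdot
\frac{\sqrt{1-u}}{1+u+\sqrt{2u(1+u)}}\,du ,
\end{equation}
which is just a change of variables. The last factor is visibly decreasing, and
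this alone forces the integral to be at least $c/\sqrt{1+r}$ for all $r\geq0$
at once. No property of Bessel functions is used, and the only numerical fact
needed is $\pi>3$. For Theorems~\ref{t.arc} and~\ref{t.arcN} a similar
identity takes the place of the removal of annuli around the zeros of $J_0$ and
of the Poincar\'e-type inequality in \cite{KP}.

Combining two Fourier transforms into a function without zeros is a familiar
device in deconvolution, see for instance \cite{BY}, but we do not know of an
earlier appearance of \eqref{e.bessel}. We do not discuss the results of
\cite{KP} on general curves, nor the question whether a single radius suffices
in Theorem~\ref{t.full}.

After fixing notation in Section~\ref{s.notation}, we prove
Theorem~\ref{t.full} in Section~\ref{s.full} and deduce Theorem~\ref{t.fullN}
from it. Section~\ref{s.arcs} contains the proofs of Theorems~\ref{t.arc}
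and~\ref{t.arcN}.

\section{Notations}\label{s.notation}

We write $X\lesssim Y$, or $Y\gtrsim X$, if $X$ is at most a positive numerical
constant times $Y$. The norm of $L^2(\R^2)$ is $\|\cdot\|_2$, and
$\Omega=[-\frac12,\frac12]^2$. The Fourier transform of a measure $\mu$ is
$\hat\mu(\xi)=\int e^{-2\pi i x\cdot\xi}\,d\mu(x)$. Arc length on $C(0,t)$ is
denoted by $\sigma_t$. Thus $\int_{C(x,t)}f=f*\sigma_t(x)$, and
\begin{equation}\label{e.sigma}
\hat\sigma_t(\xi)=2t\int_0^{\pi}e^{-ir\cos\theta}\,d\theta
=4t\int_0^{\pi/2}\cos(r\cos\theta)\,d\theta,
\qquad\text{where } r=2\pi t|\xi| .
\end{equation}
The letter $r$ keeps this meaning from now on.

\section{Full circles of radius $t$ or $2t$}\label{s.full}

We begin with a calculus lemma. It combines two classical tools, the positivity
of the Fresnel cosine integral (compare \cite[Chapter~V]{Z}) and integration by
parts against a monotone weight.

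\begin{lemma}\label{l.fresnel}
Let $h$ be continuous and decreasing on $[0,1]$, with $h(1)=0$. Then for all
$\lambda\geq0$
\[
\int_0^1\frac{\cos\lambda u}{\sqrt u}\,h(u)\,du\gtrsim\frac{h(1/2)}{\sqrt{1+\lambda}} .
\]
\end{lemma}

\begin{proof}
Let $F(T)=\int_0^Tu^{-1/2}\cos u\,du$. For $T\leq\pi/2$ the inequality
$\cos u\geq1-2u/\pi$ gives $F(T)\geq\frac43\sqrt T$. For $T>\pi/2$ we integrate
by parts and discard the nonnegative terms:
\[
F(T)=F(\pi/2)+\int_{\pi/2}^T\frac{d(1+\sin u)}{\sqrt u}
\geq\frac43\sqrt{\frac\pi2}-2\sqrt{\frac2\pi}
=\frac23\sqrt{\frac2\pi}\,(\pi-3)>0 .
\]
So $F(T)\gtrsim\min(1,\sqrt T)$, and after rescaling
\[
G(a):=\int_0^a\frac{\cos\lambda u}{\sqrt u}\,du\gtrsim\sqrt{\frac a{1+\lambda}},
\qquad 0\leq a\leq1 .
\]
The integral in the lemma equals $\int_0^1G\,d(-h)$, and $d(-h)$ is a positive
measure giving mass $h(1/2)$ to $[\frac12,1]$.
\end{proof}

The key step has a geometric meaning. Place two circles of radius $t$ side by
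side inside $C(0,2t)$, along the diameter parallel to $\xi$, and project arc
length onto that diameter (Figure~\ref{f.circles}). The projected densities
blow up at the three points of tangency. Subtracting the right multiple of the
large circle from the small ones cancels the two outer singularities. Only the
one at the origin is left, and its contribution to the Fourier transform does
not oscillate.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw (0,0) circle (2);
\draw (-1,0) circle (1);
\draw (1,0) circle (1);
\draw[dashed,->] (-2.7,0)--(2.9,0) node[right]{$\xi$};
\fill (-2,0) circle (2pt);
\fill (0,0) circle (2pt);
\fill (2,0) circle (2pt);
\end{tikzpicture}
\caption{The small circles get weight $1/2$ each, and the large one gets
weight $-1/\sqrt8$.}\label{f.circles}
\end{figure}

\begin{lemma}\label{l.three}
For all $t>0$ and all $\xi\in\R^2$,
\[
\cos r\;\hat\sigma_t(\xi)-\frac{\hat\sigma_{2t}(\xi)}{\sqrt8}
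\gtrsim\frac t{\sqrt{1+t|\xi|}} .
\]
\end{lemma}

\begin{proof}
Since $\hat\sigma_t$ is real, $\cos r\;\hat\sigma_t(\xi)$ is the real part of
$e^{ir}\hat\sigma_t(\xi)$. Use \eqref{e.sigma}, substituting
$u=(1-\cos\theta)/2$ in the first line below and $u=\cos\theta$ in the second:
\begin{align*}
\cos r\;\hat\sigma_t(\xi)&=2t\int_0^\pi\cos\bigl(r(1-\cos\theta)\bigr)\,d\theta
=2t\int_0^1\frac{\cos2ru}{\sqrt{u(1-u)}}\,du,\\
\hat\sigma_{2t}(\xi)&=8t\int_0^{\pi/2}\cos(2r\cos\theta)\,d\theta
=8t\int_0^1\frac{\cos2ru}{\sqrt{1-u^2}}\,du .
\end{align*}
The quantity to be estimated is therefore
$2t\int_0^1u^{-1/2}\cos(2ru)\,h(u)\,du$, where
\[
h(u)=\frac{\sqrt{1+u}-\sqrt{2u}}{\sqrt{1-u^2}}
=\frac{\sqrt{1-u}}{1+u+\sqrt{2u(1+u)}} .
\]
In the last fraction the numerator decreases to $0$ and the denominator
increases, so Lemma~\ref{l.fresnel} applies.
\end{proof}

The passage to an $L^2$ estimate is as in \cite{KP}.

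\begin{corollary}\label{c.L2}
Let $g$ be constant on each cell and have bounded support. For $t\geq1$,
\[
\|g*\sigma_t\|_2+\|g*\sigma_{2t}\|_2\gtrsim\sqrt t\,\|g\|_2 .
\]
\end{corollary}

\begin{proof}
If $g_p$ is the value of $g$ on $Q(p)$, then
\[
|\hat g(\xi)|=\biggl|\frac{\sin\pi\xi_1}{\pi\xi_1}\,\frac{\sin\pi\xi_2}{\pi\xi_2}
\sum_pg_pe^{-2\pi ip\cdot\xi}\biggr| .
\]
On $\Omega$ both fractions are at least $2/\pi$ and the exponentials are
orthonormal. Hence
\begin{equation}\label{e.low}
\int_\Omega|\hat g|^2\gtrsim\sum_p|g_p|^2=\|g\|_2^2 .
\end{equation}
By Lemma~\ref{l.three} we have $|\hat\sigma_t|+|\hat\sigma_{2t}|\gtrsim\sqrt t$
on $\Omega$. Now apply Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.full}]
Fix an integer $M\geq t$, and let $D$ be the supremum of $|f*\sigma_s(x)|$ over
$x\in[-M,M]^2$ and $s\in\{t,2t\}$. We cut off $f$ with the step pyramid
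\[
\varphi=\bigl(M-\max(|p_1|,|p_2|)\bigr)_+\quad\text{on }Q(p).
\]
It vanishes outside $[-M,M]^2$, and $\|\varphi f\|_2=\|\varphi\|_2\gtrsim M^2$.
If $|x-y|\leq2t$ then $|\varphi(x)-\varphi(y)|\leq 2t+1\leq3t$. Thus for
$s\in\{t,2t\}$
\[
|(\varphi f)*\sigma_s(x)|\leq D\varphi(x)+12\pi t^2 ,
\]
and the left side vanishes outside $[-3M,3M]^2$. Corollary~\ref{c.L2} with
$g=\varphi f$ now gives
\[
\sqrt t\,\|\varphi\|_2\lesssim D\|\varphi\|_2+t^2M,
\qquad\text{so}\qquad \sqrt t\lesssim D+\frac{t^2}M .
\]
Taking $M=\lceil At^{3/2}\rceil$ with a large numerical constant $A$, we get
$D\gtrsim\sqrt t$.
\end{proof}

\begin{remark}
The proof of the main theorem is now complete. Since $|x|\leq Bt^{3/2}$, it
also gives the conclusion of Theorem~\ref{t.fullN} as soon as $N$ exceeds a
suitable numerical multiple of $t^{3/2}$. The argument for bounded $t$ below
serves only to reach the particular threshold $100t^2$ stated in \cite{KP}
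without computing any constants.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t.fullN}]
Extend the coloring of $Q_N$ to a checkerboard coloring $f$. After an integer
translation the board contains the disk $|x|\leq49t^2$. There is a numerical
$t_0$ such that $Bt^{3/2}+2t\leq49t^2$ for $t\geq t_0$, and for these $t$ we
are done by Theorem~\ref{t.full}.

For $1\leq t\leq t_0$ it is enough to show that
$\Delta(f,t):=\sup_{|x|<4t}|f*\sigma_t(x)|\gtrsim1$. Only the finitely many
cells meeting the disk $|x|\leq5t_0$ matter here. Also, $f*\sigma_t(x)$ is
continuous in $t$ by dominated convergence, so $\Delta$ is lower semicontinuous
in $t$. By compactness we need only check that $\Delta(f,t)\neq0$.

This is clear if all cells meeting $[-t,t]^2$ have the same color. Otherwise
two of them have opposite colors and share a side, say a vertical one with
midpoint $m$, where $|m|<3t$. The circle $C(m-(t,0),t)$ touches this side at
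$m$. Slide it to the right by a small $\delta>0$. An arc of length
$\sqrt{8t\delta}+O(\delta)$ passes through the side, from one color to the
other. Every other change of color occurs at a vertical grid line which the
circle cuts transversally, and these changes affect a total length
$O_t(\delta)$. So the integral of $f$ over the circle changes by
$\pm2\sqrt{8t\delta}+O_t(\delta)$, which is nonzero for small $\delta$.
\end{proof}

\section{Arcs of a single radius}\label{s.arcs}

When only one circle is available, we remove one of the two singularities of
its projection by means of a weight. Identify $\R^2$ with $\mathbb C$, let $z$
be the function $z(x)=x_1+ix_2$, and put $\tau_t=(z/t)\,\sigma_t$. In Bessel
notation the next lemma is the well-known bound
$|J_0(r)|+|J_1(r)|\gtrsim(1+r)^{-1/2}$.

\begin{lemma}\label{l.one}
For all $t>0$ and all $\xi\in\R^2$,
\[
|\hat\sigma_t(\xi)|+|\hat\tau_t(\xi)|\gtrsim\frac t{\sqrt{1+t|\xi|}} .
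\]
\end{lemma}

\begin{proof}
Both terms are radial, so let $\xi=(|\xi|,0)$. The substitution
$u=(1-\cos\theta)/2$ gives
\begin{align*}
\operatorname{Re}\bigl[e^{ir}\bigl(\hat\sigma_t(\xi)+\hat\tau_t(\xi)\bigr)\bigr]
&=2t\int_0^\pi(1+\cos\theta)\cos\bigl(r(1-\cos\theta)\bigr)\,d\theta\\
&=4t\int_0^1\frac{\cos2ru}{\sqrt u}\sqrt{1-u}\,du ,
\end{align*}
and Lemma~\ref{l.fresnel} applies with $h(u)=\sqrt{1-u}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.arc}]
The proofs of Corollary~\ref{c.L2} and Theorem~\ref{t.full} used three
properties of $\mu=\sigma_{2t}$: it is supported in the disk $|x|\leq2t$, its
total variation is at most $4\pi t$, and
$|\hat\sigma_t|+|\hat\mu|\gtrsim\sqrt t$ on $\Omega$. By Lemma~\ref{l.one},
$\mu=\tau_t$ has them too. So there is an $x$ with
\[
|f*\sigma_t(x)|+|f*\tau_t(x)|\gtrsim\sqrt t .
\]
The integrals of $f$ over the semicircles of $C(x,t)$ are the numbers
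$S(\alpha)=t\int_{\alpha-\pi/2}^{\alpha+\pi/2}f(x-te^{i\theta})\,d\theta$. We
have
\[
f*\sigma_t(x)=S(0)+S(\pi),\qquad
f*\tau_t(x)=\frac12\int_0^{2\pi}e^{i\alpha}S(\alpha)\,d\alpha ,
\]
the second formula by Fubini's theorem. Hence $|S(\alpha)|\gtrsim\sqrt t$ for
some $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.arcN}]
Put $g=f_N$ and $v=g*\sigma_t$. From $z(x)=z(x-y)+z(y)$ we get
$zv=(zg)*\sigma_t+t\,g*\tau_t$. Take Fourier transforms and multiply by
$\hat g$:
\[
t\,\hat g^2\,\hat\tau_t=\hat g\,\widehat{zv}-\widehat{zg}\,\hat v .
\]
We also have $\hat g^2\,\hat\sigma_t=\hat g\,\hat v$. Both $g$ and $v$ vanish
outside $[-t,N+t]^2$, and $|z|\lesssim N+t$ on that square. So
Lemma~\ref{l.one} and \eqref{e.low}, followed by the Cauchy--Schwarz inequality
and Plancherel's theorem, give
\[
\sqrt t\,\|g\|_2^2\lesssim\int_\Omega|\hat g|^2\bigl(|\hat\sigma_t|+|\hat\tau_t|\bigr)
\lesssim\frac{N+t}t\,\|g\|_2\|v\|_2 .
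\]
The theorem follows, because $\|g\|_2=N$ and $\|v\|_2\leq(N+2t)\sup|v|$.
\end{proof}

\end{document}
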